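\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\e{\varepsilon}
\def\wu{\widetilde{u}}
\def\wU{\widetilde{U}}
\def\wf{\widetilde{f}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\cof{\operatorname{cof}}
\numberwithin{equation}{section}

\begin{document}

\title{Uniqueness and Uniform Estimates for\\ von K\'arm\'an Plates in Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the dynamic von K\'arm\'an equations, without rotational inertia, for a clamped plate with bounded measurable coefficients that occupies an arbitrary bounded open set in the plane. We prove that finite-energy solutions are unique, satisfy the energy identity, and obey stability estimates whose constants do not depend on the domain. A ribbed plate in a perforated disc shows that the exponents in these estimates are optimal.
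\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded open set in $\R^2$. We are concerned with the von K\'arm\'an equations for a clamped plate,
\begin{equation}\label{vK}
\left\{
\begin{aligned}
u_{tt}+\Delta^2u&=[v,u]+f &\quad&\text{in }\Omega\times(0,T),\\
\Delta^2v&=-[u,u] &\quad&\text{in }\Omega\times(0,T),\\
u(t),\ v(t)&\in H^2_0(\Omega), &\quad& (u,u_t)|_{t=0}=(u_0,u_1),
\end{aligned}
\right.
\end{equation}
where $u$ is the deflection, $v$ is the Airy stress function, and
$[v,u]=v_{11}u_{22}+v_{22}u_{11}-2v_{12}u_{12}$.
For $u_0\in H^2_0(\Omega)$, $u_1\in L^2(\Omega)$ and $f\in L^1(0,T;L^2(\Omega))$, the Galerkin method produces a solution with bounded energy
$$
\tfrac12\|u_t\|_{L^2}^2+\tfrac12\|\Delta u\|_{L^2}^2+\tfrac14\|\Delta v\|_{L^2}^2 ,
$$
and it needs no assumption on $\partial\Omega$. Our aim is to prove that this solution is unique for every $\Omega$, and to bound the distance between two solutions with constants independent of $\Omega$.

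The existence of finite-energy solutions goes back to I.~I.~Vorovich \cite{Vorovich} and J.-L.~Lions \cite{Lions}, who left their uniqueness open. For smooth domains the question was answered by A.~Favini, M.~A.~Horn, I.~Lasiecka and D.~Tataru \cite{FHLT}. They proved the sharp regularity of the Airy function,
\begin{equation}\label{sharp}
\|\Delta^{-2}[\phi,\psi]\|_{W^{2,\infty}(\Omega)}\le C_\Omega\|\phi\|_{H^2(\Omega)}\|\psi\|_{H^2(\Omega)},
\end{equation}
which makes the nonlinearity locally Lipschitz on the energy space. Another proof, due to A.~Boutet de Monvel and I.~Chueshov \cite{BC}, follows the method of V.~I.~Sedenko \cite{Sedenko} and estimates the difference of two solutions in a weaker norm, with a logarithmic loss. See \cite{KS} for global classical solutions and \cite{CL} for an account of the whole theory.

These arguments rest on elliptic regularity for $\Delta^2$ up to the boundary, which deteriorates at reentrant corners, slits and small holes. At the corner of an L-shaped plate, for instance, a clamped biharmonic function typically behaves like $r^{1.544\ldots}$, and the stress is unbounded. The recent paper \cite{CNRY}, which discretizes \eqref{vK} on Lipschitz polygons, surveys the known well-posedness results, all of which it states for smooth domains. We know of no uniqueness theorem in the literature for general Lipschitz domains, or for plates with discontinuous coefficients. The results below require no regularity of the domain or of the coefficients.

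We work in a setting that includes composite and ribbed plates. Let $\omega\subset\Omega$ be bounded open sets. The deflection vanishes on $\Omega\setminus\omega$, which represents ribs that hold the plate flat but let it slide in its plane. Let $\rho(x)$ be a measurable density, and let $\mathcal A(x)$, $\mathcal B(x)$ be measurable self-adjoint maps on symmetric $2\times2$ matrices. Assume that for some $\mu\in(0,1]$,
\begin{equation}\label{ell}
\mu\le\rho\le\mu^{-1},\qquad \mu I\le\mathcal A\le\mu^{-1}I,\qquad \mu I\le\mathcal B\le\mu^{-1}I .
\end{equation}
All functions are extended by zero to $\R^2$. Put
$$
(\phi,\psi)=\int\rho\,\phi\psi\,dx,\quad
a(\phi,\psi)=\int\mathcal A\nabla^2\phi:\nabla^2\psi\,dx,\quad
b(\phi,\psi)=\int\mathcal B\nabla^2\phi:\nabla^2\psi\,dx,
$$
and $\|\phi\|^2=(\phi,\phi)$, $\|\phi\|_b^2=b(\phi,\phi)$. A \emph{weak solution} is a function $u\in L^\infty(0,T;H_0^2(\omega))$ with $u_t\in L^\infty(0,T;L^2(\omega))$ such that, for some $v(t)\in H^2_0(\Omega)$,
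\begin{equation}\label{weak}
\left\{
\begin{aligned}
\frac{d^2}{dt^2}(u,\varphi)+a(u,\varphi)&=\int[v,u]\varphi\,dx+(f,\varphi)&\quad&\text{for all }\varphi\in H_0^2(\omega),\\
b(v,\chi)&=-\int[u,u]\chi\,dx&\quad&\text{for all }\chi\in H^2_0(\Omega),
\end{aligned}
\right.
\end{equation}
in the sense of distributions on $(0,T)$. Its energy is
$$
E(t)=\tfrac12\|u_t\|^2+\tfrac12a(u,u)+\tfrac14\|v\|_b^2 .
$$
Problem \eqref{vK} is the case $\omega=\Omega$, $\rho=1$, $\mathcal A=\mathcal B=I$.

Let $A$ be the self-adjoint operator in $L^2(\omega,\rho\,dx)$ given by the form $a$ on $H_0^2(\omega)$, and let $\Lambda=(I+A)^{1/2}$. For $s\in\R$, denote by $V_s$ the associated Hilbert space with norm $\|\phi\|_s=\|\Lambda^s\phi\|$, and set
$$
X_s=V_s\times V_{s-1},\qquad U=(u,u_t).
$$
Thus $X_1=H^2_0(\omega)\times L^2(\omega)$ is the energy space. For a smooth domain and constant coefficients, $X_{1/2}=H_0^1\times H^{-1}$.

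\begin{thm}\label{main-1}
Let $\omega\subset\Omega$ be any bounded open sets in $\R^2$, and assume \eqref{ell}. For every $(u_0,u_1)\in X_1$ and $f\in L^1(0,T;L^2(\omega))$, problem \eqref{weak} has exactly one weak solution with $U(0)=(u_0,u_1)$. It satisfies $U\in C([0,T];X_1)$ and
\begin{equation}\label{energy}
E(t)=E(0)+\int_0^t(f,u_t)\,d\tau ,
\end{equation}
and the map $(u_0,u_1,f)\mapsto U$ is continuous between these spaces. If $\wu$ is a second solution, with load $\wf$, and $K\ge1$ bounds the energies of $u$ and $\wu$ on $[0,T]$, then
\begin{equation}\label{stab}
\|U(t)-\wU(t)\|_{X_{1/2}}\le CKe^{CKt}\left\{\|U(0)-\wU(0)\|_{X_{1/2}}+\int_0^t\|f-\wf\|_{-1/2}\,d\tau\right\},
\end{equation}
where $C$ depends only on $\mu$.
\end{thm}

If $f=\wf=0$ and both initial data have norm at most $R$ in $X_1$, interpolation turns \eqref{stab} into
\begin{equation}\label{holder}
\|U(t)-\wU(t)\|_{X_s}\le C(\mu,R,T)\,\|U(0)-\wU(0)\|_{X_{1/2}}^{2-2s}\qquad\text{for }\tfrac12\le s<1 .
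\end{equation}
We also obtain a uniform bound for solutions with data in $X_{3/2}$; see Theorem \ref{thm-reg}. The next theorem shows that \eqref{stab} and \eqref{holder} are optimal.

\begin{thm}\label{main-2}
Let $\rho=1$, $\mathcal A=\mathcal B=I$ and $f=0$. There are absolute constants $c,C>0$ with the following property. For every small $\e>0$ there exist open subsets $\omega_\e\subset\Omega_\e$ of the unit disc, a time $t_\e\in(0,1)$, and two solutions whose initial data have norm at most $C$ in $X_1$, such that
\begin{equation}\label{lower}
\|U(0)-\wU(0)\|_{X_1}\le C\e|\ln\e|^6,\qquad
\|U(t_\e)-\wU(t_\e)\|_{X_s}\ge c\,\e^{2-2s}\quad\text{for }\tfrac12\le s\le1 .
\end{equation}
\end{thm}

Hence the exponent $2-2s$ in \eqref{holder} cannot be increased, and no uniform Lipschitz estimate holds in $X_s$ for $1/2<s\le 1$. In the energy space the flow has no modulus of continuity that is uniform in the domain, whereas \eqref{sharp} makes it Lipschitz on bounded sets in each fixed smooth domain. The example has $\omega_\e\ne\Omega_\e$. We do not know whether \eqref{holder} can be improved when $\omega=\Omega$ and the coefficients are constant.

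Let us outline the proof of Theorem \ref{main-1}. We use regularity of $v$ in time in place of regularity in space. Wente's inequality \cite{Wente,CLMS}, which holds in the whole plane and so does not see the boundary, shows that $v$ is H\"older continuous of order $1/2$ in $t$ with values in $H^2_0(\Omega)$. The difference $w$ of two solutions then satisfies a linear equation containing the symmetric term $[v,w]$, which loses half a power of $\Lambda$. In the norm of $X_{1/2}$ the resonant part of this term cancels. We remove the rest by adding a quadratic correction to the norm, and H\"older continuity of order $1/2$ is just enough to control the derivative of the correction.

Several ingredients have precedents. Compensated compactness for the bracket was used in \cite{FHLT}, and weaker norms for differences in \cite{Sedenko,BC}. The correction is a normal form in the sense of J.~Shatah \cite{Shatah}; see \cite{OV} for modified energies in general domains. Mollifying a coefficient in time at a scale that depends on the frequency is an idea of F.~Colombini, E.~De Giorgi and S.~Spagnolo \cite{CDS}. Theorem \ref{main-2} is proved by phase decoherence, a mechanism known for Schr\"odinger equations \cite{BGT}. Here two nearby holes concentrate the stress, and the stress shifts the frequency of a small panel next to them.

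\section{Estimates of the bracket}\label{section-B}

In this section and in Section \ref{section-A}, $C$ depends only on $\mu$. We write $\|\cdot\|_{L^2}$ for the norm of $L^2(\R^2)$.

\begin{lemma}\label{lemma-W}
The form $\int[\phi,\psi]\chi\,dx$ is symmetric in $\phi,\psi,\chi\in H^2(\R^2)$, and
\begin{equation}\label{cof}
\int[\phi,\psi]\chi\,dx=-\int\cof(\nabla^2\chi)\nabla\phi\cdot\nabla\psi\,dx .
\end{equation}
Moreover,
\begin{equation}\label{W}
\Big|\int[\phi,\psi]\chi\,dx\Big|\le C\|\nabla^2\phi\|_{L^2}\|\nabla\psi\|_{L^2}\|\nabla^2\chi\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $H^2(\R^2)\subset L^\infty\cap W^{1,4}$, we may assume that the functions are in $C_0^\infty(\R^2)$. The identity $[\chi,\phi]=\operatorname{div}(\cof(\nabla^2\chi)\nabla\phi)$ shows that $\int[\chi,\phi]\psi\,dx$ equals the right side of \eqref{cof}. It is therefore symmetric in $(\phi,\psi)$ as well as in $(\chi,\phi)$, hence in all three functions.

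Write $\{g,h\}=\partial_1g\,\partial_2h-\partial_2g\,\partial_1h$. Wente's inequality states that
$$
\Big|\int\{g,h\}\,k\,dx\Big|\le C\|\nabla g\|_{L^2}\|\nabla h\|_{L^2}\|\nabla k\|_{L^2}\qquad\text{for }g,h,k\in C_0^\infty(\R^2);
$$
see \cite{Wente,CLMS}. As $[\phi,\chi]=\{\partial_1\phi,\partial_2\chi\}+\{\partial_1\chi,\partial_2\phi\}$, we obtain \eqref{W} by taking $k=\psi$.
\end{proof}

For $\phi,\psi\in H_0^2(\omega)$, define $S(\phi,\psi)=S(\psi,\phi)\in H_0^2(\Omega)$ by
$$
b(S(\phi,\psi),\chi)=\int[\phi,\psi]\chi\,dx\qquad\text{for all }\chi\in H^2_0(\Omega).
$$

\begin{lemma}\label{lemma-S}
For $\phi,\psi\in H^2_0(\omega)$,
\begin{equation}\label{S}
\|S(\phi,\psi)\|_b\le C\|\nabla^2\phi\|_{L^2}\|\nabla\psi\|_{L^2}
\quad\text{and}\quad \|\nabla\psi\|_{L^2}\le C\|\psi\|_{1/2}.
\end{equation}
In particular, $\|S(\phi,\psi)\|_b\le C\|\phi\|_1\|\psi\|_{1/2}$.
\end{lemma}

\begin{proof}
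The first inequality follows from \eqref{W}. For a self-adjoint operator $L\ge0$ in any Hilbert space, the spectral theorem gives
$$
\int_0^\infty\inf_{h\in \operatorname{Dom}L}\big\{\|\psi-h\|^2+\tau^2\|Lh\|^2\big\}\frac{d\tau}{\tau^2}
=\int_0^\infty\big(L^2(I+\tau^2L^2)^{-1}\psi,\psi\big)\,d\tau=\frac\pi2\|L^{1/2}\psi\|^2 .
$$
Apply this to $-\Delta$ in $L^2(\R^2)$ and to $\Lambda$ in $L^2(\omega,\rho\,dx)$. Every $h\in H_0^2(\omega)$ lies in $H^2(\R^2)$ and satisfies $\|\Delta h\|_{L^2}^2\le\mu^{-1}\|\Lambda h\|^2$. So the first infimum is at most $\mu^{-1}$ times the second, and $\|\nabla\psi\|^2_{L^2}\le\mu^{-1}\|\psi\|_{1/2}^2$.
\end{proof}

Put $\sigma=S(u,u)=-v$. By the symmetry in Lemma \ref{lemma-W}, problem \eqref{weak} is equivalent to
\begin{equation}\label{eq}
\frac{d^2}{dt^2}(u,\varphi)+a(u,\varphi)+b(\sigma,S(u,\varphi))=(f,\varphi)\qquad\text{for all }\varphi\in V_1 .
\end{equation}
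This shows that $u_{tt}\in L^1(0,T;V_{-1})$. Hence $U$ has a representative that is weakly continuous in $X_1$, and we always use it. In particular $U(0)$ is defined, and $E$ is bounded on $[0,T]$.

\begin{lemma}\label{lemma-t}
Suppose that $u\in L^\infty(0,T;V_1)$, $u_t\in L^\infty(0,T;V_0)$, and $E(t)\le K$ on $[0,T]$. Then $\|\sigma(t)\|_b\le2K^{1/2}$ and
\begin{equation}\label{time}
\|\nabla u(t)-\nabla u(t')\|_{L^2}\le CK^{1/2}|t-t'|^{1/2},\qquad
\|\sigma(t)-\sigma(t')\|_b\le CK|t-t'|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The bound for $\|\sigma\|_b$ is contained in $E\le K$. For $h=u(t)-u(t')$ we have
$$
\|\nabla h\|_{L^2}^2\le\|h\|_{L^2}\|\Delta h\|_{L^2}\le CK|t-t'| .
$$
Since $\sigma(t)-\sigma(t')=S(u(t)+u(t'),h)$, the last estimate follows from \eqref{S}.
\end{proof}

\section{Linear estimates}\label{section-L}

Let $L$ be a self-adjoint operator with compact inverse in a real Hilbert space $H$, whose inner product we denote by $(\cdot,\cdot)$. Let $H_s$ be the associated space with norm $|\phi|_s=\|L^s\phi\|_H$. For $t\in[0,T]$, let $q_t$ be a symmetric bilinear form on $H_1$. We assume that there are numbers $\kappa\ge M>0$ such that $L\ge\kappa$ and
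\begin{equation}\label{q}
\begin{aligned}
|q_t(\phi,\psi)|&\le M^{1/2}|\phi|_1|\psi|_{1/2},\\
|q_t(\phi,\psi)-q_{t'}(\phi,\psi)|&\le M|t-t'|^{1/2}|\phi|_1|\psi|_{1/2}.
\end{aligned}
\end{equation}

\begin{thm}\label{thm-L}
Let $g\in L^1(0,T;H_{-1/2})$. Suppose that $w\in L^\infty(0,T;H_1)$, $w'\in L^\infty(0,T;H)$ and
\begin{equation}\label{lin}
\frac{d^2}{dt^2}(w,\varphi)+(Lw,L\varphi)+q_t(w,\varphi)=\langle g,\varphi\rangle\qquad\text{for all }\varphi\in H_1 .
\end{equation}
Put $N(t)=|w(t)|_{1/2}^2+|w'(t)|_{-1/2}^2$. Then, for $0\le t\le T$,
\begin{equation}\label{N}
|N(t)-N(0)|\le\frac12\Big(\frac M\kappa\Big)^{1/2}\big(N(t)+N(0)\big)+C\int_0^t\big(MN+|g|_{-1/2}N^{1/2}\big)\,d\tau ,
\end{equation}
where $C$ is an absolute constant.
\end{thm}

\begin{proof}
Assume first that $H$ is finite-dimensional. We complexify $H$, extend all forms bilinearly, and use the Hermitian norms. Let
$$
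z=L^{1/2}w+iL^{-1/2}w',\qquad p_t(\phi,\psi)=q_t(L^{-1/2}\phi,L^{-1/2}\psi),
$$
and let $P(t)$ be the real symmetric operator that represents $p_t$. Then $N=|z|_0^2$, and \eqref{lin} becomes
\begin{equation}\label{z}
z'=-iLz+iy,\qquad y=-P\re z+L^{-1/2}g .
\end{equation}
The vector $y$ is real, and $\im p_t(z,z)=2p_t(\re z,\im z)$. It follows that
\begin{equation}\label{N'}
N'=2(y,\im z)=-\im p_t(z,z)+2(L^{-1/2}g,\im z).
\end{equation}

By \eqref{q}, $PL^{-1/2}$ and its adjoint $L^{-1/2}P$ have norm at most $M^{1/2}$. Consequently,
\begin{equation}\label{y}
|y|_{-1/2}\le M^{1/2}N^{1/2}+\kappa^{-1/2}|g|_{-1/2}.
\end{equation}
The symmetric operator $L^{-1/4}PL^{-1/4}$ is similar to $PL^{-1/2}$. Its norm equals its spectral radius, and so is at most $M^{1/2}$. The same reasoning applies to $P(t)-P(t')$. Thus
\begin{equation}\label{p}
\begin{aligned}
|p_t(\phi,\psi)|&\le M^{1/2}|\phi|_{1/4}|\psi|_{1/4},\\
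|(p_t-p_{t'})(\phi,\psi)|&\le M|t-t'|^{1/2}|\phi|_{1/4}|\psi|_{1/4}.
\end{aligned}
\end{equation}

Extend $p_t$ by $p_0$ for $t<0$ and by $p_T$ for $t>T$. Fix a nonnegative $\eta\in C_0^\infty(-1,1)$ with integral one, and for $\tau>0$ put
$$
p_{t,\tau}=\int\eta(r)\,p_{t-\tau r}\,dr .
$$
Then $p_{t,\tau}$ satisfies the first bound in \eqref{p}, and $p_{t,\tau}\to p_t$ as $\tau\to0$. Since
$$
\partial_tp_{t,\tau}=\frac1\tau\int\eta'(r)(p_{t-\tau r}-p_t)\,dr,\qquad
\partial_\tau p_{t,\tau}=-\frac1\tau\int(r\eta)'(r)(p_{t-\tau r}-p_t)\,dr,
$$
the second bound in \eqref{p} gives
\begin{equation}\label{dp}
|\partial_tp_{t,\tau}(\phi,\psi)|+|\partial_\tau p_{t,\tau}(\phi,\psi)|\le CM\tau^{-1/2}|\phi|_{1/4}|\psi|_{1/4}.
\end{equation}
Write $h_\tau=e^{-\tau L}h$. An expansion in eigenvectors shows that, for $\nu>0$,
\begin{equation}\label{sq}
\int_0^\infty\tau^{\nu-1}|h_\tau|_{1/4}^2\,d\tau=2^{-\nu}\Gamma(\nu)\,|h|^2_{\frac14-\frac\nu2}.
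\end{equation}

We now introduce the correction
$$
\Phi(t)=\int_0^\infty p_{t,\tau}\big(z_\tau(t),z_\tau(t)\big)\,d\tau .
$$
By \eqref{p} and \eqref{sq} with $\nu=1$,
\begin{equation}\label{Phi}
|\Phi|\le\tfrac12M^{1/2}|z|_{-1/4}^2\le\tfrac12(M/\kappa)^{1/2}N .
\end{equation}
In view of \eqref{dp}, $\Phi$ is absolutely continuous and may be differentiated under the integral sign. From \eqref{z} we have $\partial_tz_\tau=i\partial_\tau z_\tau+iy_\tau$. Also,
$$
2p_{t,\tau}(\partial_\tau z_\tau,z_\tau)=\partial_\tau\big\{p_{t,\tau}(z_\tau,z_\tau)\big\}-(\partial_\tau p_{t,\tau})(z_\tau,z_\tau).
$$
Integrating in $\tau$, we find that $\Phi'=-ip_t(z,z)+I_1+I_2$, where
$$
I_1=\int_0^\infty\big((\partial_t-i\partial_\tau)p_{t,\tau}\big)(z_\tau,z_\tau)\,d\tau,\qquad
I_2=2i\int_0^\infty p_{t,\tau}(y_\tau,z_\tau)\,d\tau .
$$
The real part of $-ip_t(z,z)$ cancels the first term on the right side of \eqref{N'}, so that
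\begin{equation}\label{cancel}
|(N+\re\Phi)'|\le2|g|_{-1/2}N^{1/2}+|I_1|+|I_2| .
\end{equation}
By \eqref{dp} and \eqref{sq} with $\nu=1/2$, we have $|I_1|\le CMN$. For $I_2$ we use \eqref{p}, the Cauchy--Schwarz inequality, and \eqref{sq} with $\nu=3/2$ and $\nu=1/2$:
$$
\begin{aligned}
|I_2|&\le2M^{1/2}\Big(\int_0^\infty\tau^{1/2}|y_\tau|_{1/4}^2\,d\tau\Big)^{1/2}\Big(\int_0^\infty\tau^{-1/2}|z_\tau|_{1/4}^2\,d\tau\Big)^{1/2}\\
&\le CM^{1/2}|y|_{-1/2}N^{1/2}\le C\big(MN+|g|_{-1/2}N^{1/2}\big).
\end{aligned}
$$
The last step uses \eqref{y} and $\kappa\ge M$. Integration of \eqref{cancel}, together with \eqref{Phi}, gives \eqref{N}.

In the general case, let $w_n$ be the projection of $w$ onto the span of the first $n$ eigenvectors of $L$. It solves \eqref{lin} in this span with the right side
$$
\langle g_n,\varphi\rangle=\langle g,\varphi\rangle-q_t(w-w_n,\varphi),\qquad |g_n|_{-1/2}\le|g|_{-1/2}+M^{1/2}|w-w_n|_1 .
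$$
By dominated convergence, $|w-w_n|_1\to0$ in $L^1(0,T)$. The corresponding functions $N_n$ increase to the bounded function $N$ at every $t$. We obtain \eqref{N} by letting $n\to\infty$.
\end{proof}

\begin{remark}\label{remark-G}
Suppose that $|g|_{-1/2}\le k(t)+C_0MN^{1/2}$, where $k\in L^1(0,T)$ is nonnegative. Then
\begin{equation}\label{G}
N(t)^{1/2}\le Ce^{CMt}\Big\{N(0)^{1/2}+\int_0^tk\,d\tau\Big\},
\end{equation}
with $C$ depending only on $C_0$. Indeed, for any $\delta>0$, \eqref{N} implies that
$$
N(t)\le Y(t):=\delta+3N(0)+C\int_0^t(MN+kN^{1/2})\,d\tau .
$$
Hence $(Y^{1/2})'\le C(MY^{1/2}+k)$, and \eqref{G} follows from Gronwall's inequality as $\delta\to0$.
\end{remark}

\section{Estimates in an arbitrary domain}\label{section-A}

Throughout this section, $\omega\subset\Omega$ are bounded open sets and \eqref{ell} holds. The embedding $H^2_0(\omega)\subset L^2(\omega)$ is compact, so $A$ has discrete spectrum.

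\begin{thm}\label{thm-diff}
Any two weak solutions of \eqref{weak} satisfy \eqref{stab}.
\end{thm}

\begin{proof}
Let $w=u-\wu$, $\sigma=S(u,u)$ and $\widetilde\sigma=S(\wu,\wu)$. Since $\sigma-\widetilde\sigma=S(u+\wu,w)$,
$$
b(\sigma,S(u,\varphi))-b(\widetilde\sigma,S(\wu,\varphi))=b(\sigma,S(w,\varphi))+b\big(S(u+\wu,w),S(\wu,\varphi)\big).
$$
Put $M=\kappa=C_1K$, with $C_1\ge1$ to be chosen, and $L=(A+M^2)^{1/2}$. By \eqref{eq}, $w$ solves \eqref{lin} with
\begin{equation}\label{qdef}
q_t(\phi,\psi)=b\big(\sigma(t),S(\phi,\psi)\big)
\end{equation}
and
$$
\langle g,\varphi\rangle=(f-\wf+M^2w,\varphi)-b\big(S(u+\wu,w),S(\wu,\varphi)\big).
$$
We have $\Lambda\le L\le M\Lambda$, so $\|\cdot\|_s\le|\cdot|_s$ for $s\ge0$. Lemmas \ref{lemma-S} and \ref{lemma-t} therefore give \eqref{q} for a suitable $C_1$ depending only on $\mu$.

By \eqref{S}, the last term in $\langle g,\varphi\rangle$ is at most $CK|w|_{1/2}|\varphi|_{1/2}$ in absolute value. Since $L\ge M$, we also have $M^2|w|_{-1/2}\le M|w|_{1/2}$. Thus
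$$
|g|_{-1/2}\le\|f-\wf\|_{-1/2}+CMN^{1/2},
$$
and Remark \ref{remark-G} applies. As
$$
M^{-1/2}\|U-\wU\|_{X_{1/2}}\le N^{1/2}\le M^{1/2}\|U-\wU\|_{X_{1/2}},
$$
the estimate \eqref{stab} follows from \eqref{G}.
\end{proof}

The next lemma is classical \cite{Vorovich,Lions}. We include the argument to show that it applies in our setting.

\begin{lemma}\label{lemma-ex}
For $(u_0,u_1)\in X_1$ and $f\in L^1(0,T;L^2(\omega))$, there is a weak solution with $U(0)=(u_0,u_1)$ such that
\begin{equation}\label{ineq}
E(t)\le E(0)+\int_0^t(f,u_t)\,d\tau\qquad\text{for all }t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Let $u_n$ solve \eqref{eq} in the span of the first $n$ eigenfunctions of $A$, with the projected initial data. Testing with $\partial_tu_n$ gives \eqref{energy} for $u_n$. So $u_n$ exists on $[0,T]$, and its energy is bounded uniformly in $n$.

By \eqref{time}, Rellich's theorem and the Arzel\`a--Ascoli theorem, a subsequence converges to some $u$ in $C([0,T];H_0^1(\omega))$. For each eigenfunction $\varphi$, the equation shows that the functions $(\partial_tu_n,\varphi)$ are equicontinuous. Hence $U_n(t)\to U(t)$ weakly in $X_1$ for every $t$. By \eqref{S}, $S(u_n,u_n)\to S(u,u)$ and $S(u_n,\varphi)\to S(u,\varphi)$ in $H_0^2(\Omega)$, uniformly in $t$. Therefore $u$ solves \eqref{eq}. The initial energies converge, and \eqref{ineq} follows by weak lower semicontinuity.
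\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Existence is given by Lemma \ref{lemma-ex}. Uniqueness and \eqref{stab} are given by Theorem \ref{thm-diff}. In particular, every weak solution satisfies \eqref{ineq}. For $t_0\in(0,T]$, the function $u(t_0-t)$ is a weak solution on $(0,t_0)$ with load $f(t_0-t)$. Applying \eqref{ineq} to it gives the reverse inequality at $t_0$. This proves \eqref{energy}.

Next, observe that
\begin{equation}\label{norm}
\|U\|_{X_1}^2=2E-\tfrac12\|\sigma\|_b^2+\|u\|^2 .
\end{equation}
The right side is continuous in $t$ by \eqref{energy} and \eqref{time}. Since $U$ is weakly continuous, $U\in C([0,T];X_1)$.

Suppose now that $U_n(0)\to U(0)$ in $X_1$ and $f_n\to f$ in $L^1(0,T;L^2(\omega))$. By \eqref{energy}, $U_n$ is bounded in $C([0,T];X_1)$. By \eqref{stab}, $U_n\to U$ in $C([0,T];X_{1/2})$. Let $t_n\to t$. Then $U_n(t_n)\to U(t)$ weakly in $X_1$, and $u_n(t_n)\to u(t)$ strongly in $V_{1/2}$. It follows from Lemma \ref{lemma-S} that $\sigma_n(t_n)\to\sigma(t)$ strongly, and from \eqref{energy} that $E_n(t_n)\to E(t)$. In view of \eqref{norm}, $U_n(t_n)\to U(t)$ strongly in $X_1$. Thus $U_n\to U$ in $C([0,T];X_1)$.
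\end{proof}

To obtain \eqref{holder}, note that Lemma \ref{lemma-S} and \eqref{energy} give $E\le C(R^2+R^4)$, and hence $\|U(t)\|_{X_1}\le C(\mu,R,T)$. It then suffices to combine \eqref{stab} with the inequality $\|W\|_{X_s}\le\|W\|_{X_1}^{2s-1}\|W\|_{X_{1/2}}^{2-2s}$.

\begin{thm}\label{thm-reg}
Let $f=0$, $U(0)\in X_{3/2}$ and $K=1+E(0)$. Then $U(t)\in X_{3/2}$ for all $t\ge0$, and
$$
\|U(t)\|_{X_{3/2}}\le CKe^{CKt}\big\{\|U(0)\|_{X_{3/2}}+K\big\}.
$$
\end{thm}

\begin{proof}
Write \eqref{eq} as $u_{tt}+\Lambda^2u=F$, where $\langle F,\varphi\rangle=(u,\varphi)-b(\sigma,S(u,\varphi))$. By \eqref{S},
$$
\|F(t)\|_{-1/2}\le\|u_0\|+CK(1+t).
$$
The group generated by $u_{tt}+\Lambda^2u=0$ is unitary on $X_{1/2}$. Duhamel's formula therefore gives
$$
\limsup_{h\to0^+}h^{-1}\|U(h)-U(0)\|_{X_{1/2}}\le C\big\{\|U(0)\|_{X_{3/2}}+K\big\}.
$$
Apply \eqref{stab} to $U(\cdot+h)$ and $U$, divide by $h$, and let $h\to0^+$. The difference quotients converge in $X_0$ to $U'(t)=(u_t,F-\Lambda^2u)$, so
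$$
\|U'(t)\|_{X_{1/2}}\le CKe^{CKt}\big\{\|U(0)\|_{X_{3/2}}+K\big\}.
$$
Finally, $\|U(t)\|_{X_{3/2}}\le\|U'(t)\|_{X_{1/2}}+\|F(t)\|_{-1/2}$.
\end{proof}

\section{Lower bounds in a perforated domain}\label{section-P}

In this section $\rho=1$, $\mathcal A=\mathcal B=I$ and $f=0$. All constants are absolute, and $\e$ is sufficiently small. Let $D(x,r)$ be the open disc with center $x$ and radius $r$, let $\D=D(0,1)$, and let $e=(1,0)$. Define
$$
\Omega_\e=\D\setminus\{\e e,-\e e\},\qquad
\omega_\e=D_0\cup D_\e,\qquad D_0=D(re,r/2),\qquad D_\e=D(2\e e,\e/2),
$$
where $r\in(0,1/2)$ is an absolute constant to be fixed in the proof of Lemma \ref{lemma-beta}.

The first eigenvalue of the clamped bilaplacian in a disc is simple, and its eigenfunction is radial \cite[Chapter 3]{GGS}. Let $\phi$ and $\psi$ be these eigenfunctions for $D_0$ and $D_\e$, normalized in $L^2$, and write $\Delta^2\psi=\lambda^2\psi$ with $\lambda>0$. By scaling, $\lambda$ and $\|\nabla\psi\|_{L^2}^2$ are constant multiples of $\e^{-2}$. The interaction of the two panels is measured by
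$$
\beta=-\lambda^{-1}\,b\big(S(\phi,\phi),S(\psi,\psi)\big).
$$

\begin{lemma}\label{lemma-beta}
For a suitable $r$, we have $c\le\beta\,\e|\ln\e|\le C$.
\end{lemma}

\begin{proof}
Let $D$ be a disc with center $x$, let $\varphi\in H_0^2(D)$ be radial, and let $\chi\in H^2(\R^2)$ be biharmonic in $D$. Then
\begin{equation}\label{mean}
\int[\varphi,\varphi]\chi\,dy=-\tfrac12\|\nabla\varphi\|_{L^2}^2\,\Delta\chi(x).
\end{equation}
Indeed, in polar coordinates $(\varrho,\vartheta)$ about $x$, the integrand on the right side of \eqref{cof} is $|\nabla\varphi|^2(\varrho^{-1}\chi_\varrho+\varrho^{-2}\chi_{\vartheta\vartheta})$, and the mean of $\chi$ over the circle of radius $\varrho$ is $\chi(x)+\frac14\varrho^2\Delta\chi(x)$.

The Green function of the clamped bilaplacian in $\D$ has the form
$$
G(x,y)=\frac1{8\pi}|x-y|^2\ln|x-y|+h(x,y),
$$
with $h$ smooth in $\D\times\D$. It satisfies $b(G(\cdot,y),\chi)=\chi(y)$ for $\chi\in H^2_0(\D)$. Put $G_\pm=G(\cdot,\e e)\pm G(\cdot,-\e e)$. By symmetry, $b(G_+,G_-)=0$.

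A distribution in $H^{-2}(\R^2)$ supported at one point is a multiple of the Dirac mass. Hence $G_+$ and $G_-$ span the $b$-orthogonal complement of $H_0^2(\Omega_\e)$ in $H_0^2(\D)$. Let $S^0$ denote the map $S$ for the domain $\D$. Then $S$ is the orthogonal projection of $S^0$ onto $H^2_0(\Omega_\e)$, and \eqref{mean} gives
\begin{equation}\label{beta}
\lambda\beta=\tfrac12\|\nabla\psi\|_{L^2}^2\,\big(\Delta S^0(\phi,\phi)\big)(2\e e)
+\tfrac14\|\nabla\phi\|_{L^2}^2\|\nabla\psi\|_{L^2}^2\sum_\pm\frac{\Delta G_\pm(re)\,\Delta G_\pm(2\e e)}{\|G_\pm\|_b^2}.
\end{equation}

The function $S^0(\phi,\phi)$ does not depend on $\e$ and is smooth near the origin. So the first term in \eqref{beta} is $O(\lambda)$. The formula for $G$ shows that $\|G_+\|_b^2\to4G(0,0)>0$, $\Delta G_+(re)=O(1)$ and $\Delta G_+(2\e e)=O(|\ln\e|)$. Thus $G_+$ contributes $O(\lambda|\ln\e|)$. For $G_-$ we find that
$$
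\|G_-\|_b^2=\frac{\e^2|\ln\e|}{\pi}+O(\e^2),\qquad
\Delta G_-(2\e e)=-\frac{\ln3}{2\pi}+O(\e),
$$
and
$$
\Delta G_-(re)=\frac1{2\pi}\ln\frac{r-\e}{r+\e}+O(\e).
$$
The last error term is uniform in $r\in(0,1/2)$, while the main term is at most $-\e/(\pi r)$. We may therefore fix $r$ so small that $-C\e\le\Delta G_-(re)\le-\e$ for all small $\e$. The contribution of $G_-$ to \eqref{beta} is then positive and comparable to $\lambda\e^{-1}|\ln\e|^{-1}$. It dominates the other terms.
\end{proof}

For $\alpha\in[0,1]$, let $u_\alpha$ be the solution with initial data $(\alpha\phi+\lambda^{-1}\psi,\,0)$. These data are bounded in $X_1$, and their energies are bounded, uniformly in $\alpha$ and $\e$. Put
$$
\zeta_\alpha(t)=\lambda^{1/2}(u_\alpha(t),\psi)+i\lambda^{-1/2}(\partial_tu_\alpha(t),\psi),\qquad t_\e=|\ln\e|^{-5}.
$$

\begin{lemma}\label{lemma-phase}
For $0\le t\le t_\e$ we have $|\zeta_\alpha(t)|\ge\frac12\lambda^{-1/2}$. If $\zeta_\alpha=|\zeta_\alpha|e^{-i\theta_\alpha}$, with $\theta_\alpha$ continuous in $t$ and $\theta_\alpha(0)=0$, then
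\begin{equation}\label{theta}
\theta_\alpha'=\lambda-\alpha^2\beta\cos^2\theta_\alpha+O\big(\e^{-1}|\ln\e|^{-5/4}\big).
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $\alpha$. Write $u=\bar u+w$, with $\bar u\in H_0^2(D_0)$ and $w\in H_0^2(D_\e)$. For $\varphi\in H_0^2(D_\e)$ we have $S(u,\varphi)=S(w,\varphi)$, because the two discs are disjoint. So $w$ solves \eqref{lin} in $H=L^2(D_\e)$, with $L=A^{1/2}$, $g=0$, and $q_t$ given by \eqref{qdef}. By Lemmas \ref{lemma-S} and \ref{lemma-t}, the conditions of Section \ref{section-L} hold with $\kappa=\lambda$ and an absolute constant $M$.

Let $z=L^{1/2}w+iL^{-1/2}w'$. Then $z=\zeta\psi+z^\perp$ with $z^\perp$ orthogonal to $\psi$, and $N=|z|_0^2$. Since $N(0)=\lambda^{-1}$, \eqref{G} and \eqref{N} yield
\begin{equation}\label{number}
|\lambda N(t)-1|\le C(\e+t)\qquad\text{for }0\le t\le1 .
\end{equation}
Next we use the conserved quantity
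$$
2E=|z|_{1/2}^2+\|\bar u_t\|^2+a(\bar u,\bar u)+\tfrac12\|\sigma\|_b^2 .
$$
At $t=0$ we have $|z|_{1/2}=1$, $\bar u_t=0$ and $\bar u=\alpha\phi$. As $\phi$ is a fixed eigenfunction and $\|\bar u(t)-\alpha\phi\|\le Ct$,
$$
a(\bar u(t),\bar u(t))\ge a(\alpha\phi,\alpha\phi)+2a(\bar u(t)-\alpha\phi,\alpha\phi)\ge a(\alpha\phi,\alpha\phi)-Ct .
$$
Together with \eqref{time}, this gives $|z(t)|_{1/2}^2\le1+Ct^{1/2}$.

On the other hand, the second eigenvalue of $L$ equals $(1+c)\lambda$ for an absolute constant $c>0$. Hence $|z|_{1/2}^2\ge\lambda N+c\lambda|z^\perp|_0^2$. In view of \eqref{number}, we conclude that for $t\le t_\e$,
\begin{equation}\label{perp}
\lambda^{1/2}|z^\perp|_0\le C|\ln\e|^{-5/4}\qquad\text{and}\qquad\lambda^{1/2}|\zeta|\ge\tfrac12 .
\end{equation}

Taking $\varphi=\psi$ in \eqref{lin}, we obtain
$$
\zeta'=-i\lambda\zeta-i\lambda^{-1}q_t(\psi,\psi)\re\zeta-i\lambda^{-1/2}q_t(\psi,L^{-1/2}\re z^\perp).
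$$
By \eqref{q} and \eqref{perp}, the modulus of the last term is at most
$$
C\lambda^{1/2}|z^\perp|_0\le C\e^{-1}|\ln\e|^{-5/4}|\zeta| .
$$
Moreover, $\sigma(0)=\alpha^2S(\phi,\phi)+\lambda^{-2}S(\psi,\psi)$, and $\|S(\psi,\psi)\|_b\le C\lambda^{3/2}$ by Lemma \ref{lemma-S}. Using \eqref{q} once more, we get
$$
\lambda^{-1}q_t(\psi,\psi)=-\alpha^2\beta+O(1)+O(\lambda^{1/2}t^{1/2})=-\alpha^2\beta+O\big(\e^{-1}|\ln\e|^{-5/2}\big).
$$
Since $\theta'=-\im(\zeta'/\zeta)$ and $\re\{(\re\zeta)/\zeta\}=\cos^2\theta$, this proves \eqref{theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
By \eqref{theta} and Lemma \ref{lemma-beta}, $\lambda/2\le\theta_\alpha'\le2\lambda$ on $[0,t_\e]$. Therefore
$$
\int_0^{t_\e}\cos^2\theta_1\,dt\ge\frac1{2\lambda}\int_0^{\lambda t_\e/2}\cos^2\vartheta\,d\vartheta\ge\frac{t_\e}{10}.
$$
We integrate \eqref{theta} for $\alpha=0$ and $\alpha=1$, subtract, and use Lemma \ref{lemma-beta}. This gives
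$$
\Theta:=\theta_0(t_\e)-\theta_1(t_\e)\ge\frac{\beta t_\e}{10}-Ct_\e\,\e^{-1}|\ln\e|^{-5/4}\ge c\,\e^{-1}|\ln\e|^{-6}.
$$

By Theorem \ref{main-1}, $\zeta_\alpha(t)$ is jointly continuous in $(\alpha,t)$, and hence so is $\theta_\alpha(t)$. Let $n$ be the integer part of $\Theta/\pi$. By the intermediate value theorem, there are $0=\alpha_0<\alpha_1<\dots<\alpha_n\le1$ with
$$
\theta_{\alpha_j}(t_\e)=\theta_0(t_\e)-j\pi .
$$
Two consecutive values, say $\alpha$ and $\alpha'$, differ by at most $1/n$. Take $u=u_\alpha$ and $\wu=u_{\alpha'}$. Their initial data differ by $((\alpha-\alpha')\phi,0)$, which gives the first inequality in \eqref{lower}.

The numbers $\zeta_\alpha(t_\e)$ and $\zeta_{\alpha'}(t_\e)$ point in opposite directions. By Lemma \ref{lemma-phase}, their distance is at least $\lambda^{-1/2}$. Projecting onto $\psi$, we obtain for $1/2\le s\le1$,
$$
\|U(t_\e)-\wU(t_\e)\|_{X_s}^2\ge\tfrac12\lambda^{2s-1}|\zeta_\alpha(t_\e)-\zeta_{\alpha'}(t_\e)|^2\ge\tfrac12\lambda^{2s-2}\ge c\,\e^{4-4s}.
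$$
This is the second inequality in \eqref{lower}.
\end{proof}

\end{document}
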